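\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\pd}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Zeros of Chebyshev and Ahlfors polynomials]{Zeros of Chebyshev and Ahlfors polynomials on sets with corners}
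\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the zeros of the Chebyshev polynomials of any polygon are asymptotically distributed according to its equilibrium measure. This answers a question of Christiansen, Simon and Zinchenko. For the equilateral triangle the answer is opposite to the one they considered more likely. The result is local: a single corner between analytic arcs prevents the normalized polynomials from being exponentially small in the adjacent component of the interior. The same holds for residual and Ahlfors extremal polynomials. From the contrary assumption we derive an exact Pell equation on each side of the corner, and then reflect it around the vertex.

Bibliography: 20~titles.
\end{abstract}

\maketitle

\section{Introduction}

Polynomials of least deviation from zero on a plane compact set have been studied since Faber \cite{Fa}, and much is known about their behaviour \textit{outside} the set. Widom \cite{Wi} found strong asymptotics for systems of smooth curves. Eichinger and Yuditskii \cite{EY} conjectured that such asymptotics are always governed by reproducing kernels of the complementary domain, and tested this on a polynomial version of the Ahlfors problem. Recent papers deal with $C^{1+}$ curves \cite{BEZ}, with norms on curves having corners and cusps \cite{MRW}, and with analytic arcs \cite{BERW}.

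\textit{Inside} the set even the $n$-th root asymptotics has been unknown, already for a triangle. Equivalently, it was not known where the zeros go. The purpose of this paper is to settle this for sets with corners.

Let $E\subset\bbC$ be a compact set of positive capacity such that $\cD=\bar\bbC\setminus E$ is connected. Let $\omega$ be its equilibrium measure and
$$
g(z)=\int\log|z-t|\,d\omega(t)-\log\operatorname{cap}E
$$
its Green function. We treat several extremal problems at once.

\begin{problem}\label{pE}
Fix $z_0\in\cD$ and, if $z_0\ne\infty$, an integer $m\ge0$. Among the polynomials $P$ of degree at most $n$ with $|P|\le1$ on $E$, find $P_n$ which maximizes
\begin{itemize}
\item[(a)] the modulus of the coefficient of $z^n$, if $z_0=\infty$;
\item[(b)] $|P^{(m)}(z_0)|$ under the condition that $(z-z_0)^m$ divides $P$, if $z_0\ne\infty$.
\end{itemize}
\end{problem}

In (a), $P_n$ is a multiple of the Chebyshev polynomial of $E$. In (b) we get the residual polynomial for $m=0$, and the Ahlfors polynomial of \cite{EY} for $m=1$.

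\begin{problem}\label{pZ}
Find the weak limit points of the measures $\nu_n=\frac1n\sum_{P_n(z)=0}\delta_z$, where zeros are counted with multiplicity.
\end{problem}

For Chebyshev polynomials the following was known.
\begin{itemize}
\item[1.] If $E$ has empty interior, then $\nu_n\to\omega$ (Blatt, Saff and Simkani \cite{BSS}).
\item[2.] If $E$ is bounded by an analytic Jordan curve, then for large $n$ the zeros stay away from $\pd E$ (Saff and Totik \cite{ST}).
\item[3.] If $E$ is a Jordan region with a reentrant corner, for instance a non-convex polygon, then $\nu_n\to\omega$ (Saff and Stylianopoulos \cite{SS}).
\end{itemize}
Christiansen, Simon and Zinchenko \cite[Section 2]{CSZ} showed that every neighbourhood of a vertex of a convex polygon contains a positive proportion of the zeros, and asked for the limit distribution. For the equilateral triangle they named two candidates for its support: the whole boundary, and the skeleton formed by the segments from the centre to the vertices. They regarded the skeleton as more likely.

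The results 1 and 3 hold for all asymptotically extremal sequences of polynomials. At convex corners no such general principle exists. The Bergman polynomials of the equilateral triangle and of the square have all their zeros on the skeleton \cite{MS}. The zeros of the Faber polynomials of the same sets are distributed according to $\omega$ along a subsequence \cite{KS}. On the basis of computations, Rubin \cite{Ru} suggested that Chebyshev polynomials behave like the latter. In any case, a solution has to use the exact extremality of $P_n$.

By an analytic arc we mean the image of a closed segment under a map which is conformal in a neighbourhood of this segment.

\begin{definition}
A point of $\pd E$ is a \textit{corner} if near this point $E$ coincides with a closed curvilinear sector of opening $\theta\in(0,2\pi]$, bounded by two analytic arcs issuing from the point. For $\theta=\pi$ we require that $\pd E$ is not analytic there.
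\end{definition}

\begin{theorem}\label{th1}
Let $\Omega$ be a component of the interior of $E$ whose boundary contains a corner. Then the extremal polynomials of Problem \ref{pE} satisfy
\begin{equation}\label{main}
\lim_{n\to\infty}\frac1n\log|P_n|=0\quad\text{in } L^1(\Omega).
\end{equation}
In particular, $\max_B|P_n|^{1/n}\to1$ for every closed disc $B\subset\Omega$, and $B$ contains $o(n)$ zeros of $P_n$. If every component of the interior has a corner, then $\nu_n\to\omega$.
\end{theorem}

No regularity is assumed away from the corner, and the limits are along the whole sequence. For piecewise analytic curves we obtain a criterion. We also count the extreme points, which replace the alternation set of the real theory.

\begin{theorem}\label{th2}
Let $E$ be bounded by a piecewise analytic Jordan curve without outward cusps. The zero counting measures of its Chebyshev polynomials converge to $\omega$ if and only if the curve is not analytic. In particular, they converge to $\omega$ for every polygon.

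If the curve is not analytic, then in each of the cases of Problem \ref{pE} the set $\{z\in E:|P_n(z)|=1\}$ consists of $n+o(n)$ points, and its normalized counting measure converges to $\omega$.
\end{theorem}

\begin{remark}
Two comments on these statements:
\begin{itemize}
\item[(i)] \textit{Extreme points}. A Chebyshev polynomial always has at least $n+1$ of them, and on a non-circular ellipse it has $2n$. Thus one corner reduces their number asymptotically to the minimum.
\item[(ii)] \textit{What is left open}. Our method does not apply to outward cusps, $\theta=0$. It gives no rate in \eqref{main} and no strong asymptotics of the kind conjectured in \cite{EY}.
\end{itemize}
\end{remark}

Let us describe the plan. The preliminary section introduces subharmonic limits and the dual extremal measure, and shows that the support of this measure is at least as dense as $\omega$. After that we argue by contradiction, assuming that $P_n$ is exponentially small in $\Omega$ along a subsequence. Section \ref{s3} disposes of the angles $\theta\ge\pi$.

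For $\theta<\pi$, let $P_n^*$ be the reflection of $P_n$ in one of the sides. In Section \ref{s4} we prove that all zeros of $1-P_nP_n^*$ in an annulus around the vertex are double. So we get a Pell equation
$$
P_nP_n^*+\Xi^2=1,
$$
similar to the identity from which extremal polynomials of real sets are constructed in \cite[Section 4]{EY}. In Section \ref{s5} we reflect the two Pell equations repeatedly around the vertex. From their copies we build a holomorphic function which violates a Phragm\'en--Lindel\"of estimate. If $2\pi/\theta$ is an integer, as for the equilateral triangle and the square, the dual measure has to enter this construction.

The idea of sorting zeros by the sign of $\Xi=\pm1$ was suggested by the functional relations for even and odd spectral determinants of anharmonic oscillators, see \cite{DT}, and by the study of radially distributed values in \cite{BEH}. No results of these papers are used.

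\section{Preliminaries}

\subsection{Exponents}
Let $f_n$ be a sequence such that near each compact subset of a given domain, for large $n$, $f_n$ is holomorphic and $|f_n|\le e^{Cn}$. Along a subsequence, $\frac1n\log|f_n|$ converges either in $L^1_{\rm loc}$ to a subharmonic function $s$, or locally uniformly to $s\equiv-\infty$. We call $s$ an \textit{exponent} of $f_n$, and count $-\infty$ as subharmonic. The following facts are standard, see \cite[Theorem 4.1.9]{Ho}.
\begin{itemize}
\item[(E1)] If $s\le\phi$ with $\phi$ continuous, then $|f_n|\le e^{n\phi+o(n)}$ locally uniformly.
\item[(E2)] If $s\not\equiv-\infty$, then $\frac1n\sum_{f_n(z)=0}\delta_z$ converges vaguely to the Riesz measure $\frac1{2\pi}\Delta s$.
\item[(E3)] If, moreover, every compact set is free of zeros for large $n$, then $s$ is harmonic and $\frac1n\log|f_n|\to s$ locally uniformly. In this case we write $f_n\approx e^{ns}$.
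\end{itemize}
We pass to subsequences without further notice and often omit the index $n$.

\begin{lemma}\label{lu}
Every exponent $u$ of $P_n$ satisfies $u\le g$ in $\bbC$ and $u=g$ on $\overline{\cD}$. In each component of the interior of $E$, either $u\equiv0$ or $u<0$.
\end{lemma}

\begin{proof}
The Bernstein--Walsh inequality gives $u\le g$. The $n$-th root of the extremal value tends to $1/\operatorname{cap}E$ in case (a) and to $e^{g(z_0)}$ in case (b), see \cite[Section 5.5]{Ra}. (For $m>0$ multiply the residual polynomial of degree $n-m$ by $(z-z_0)^m$.) Applying (E1) near $z_0$ to $P_n/z^n$, respectively to $P_n/(z-z_0)^m$, we see that the subharmonic function $u-g\le0$ vanishes at $z_0$. Hence $u=g$ in $\cD$. On $\pd\cD$ the value of $g$ is its upper limit from $\cD$, so $u\ge g$ there by semicontinuity. The last claim is the maximum principle.
\end{proof}

\subsection{The dual measure}
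The polynomial $P=P_n$ has the least norm in $P+V$. Here $V$ consists of the polynomials of degree less than $n$ in case (a), and of the multiples of $(z-z_0)^{m+1}$ of degree at most $n$ in case (b). By the Kolmogorov criterion in the form of \cite{RS}, there is a probability measure $\mu_n$, supported on at most $2n+1$ points of $\{z\in E:|P(z)|=1\}$, such that
\begin{equation}\label{orth}
\int f\,\overline{P}\,d\mu_n=0,\qquad f\in V.
\end{equation}
The points of its support will be called \textit{nodes}. For large $n$ they lie on $\pd E$, since $P$ is not constant. Put
$$
U_n(z)=\int\log|z-t|\,d\mu_n(t)-\log|z-z_0|,\qquad
F(z)=2\pd U_n(z)=\int\frac{d\mu_n(t)}{z-t}-\frac1{z-z_0},
$$
where the terms with $z_0$ are omitted in case (a).

\begin{lemma}\label{lF}
We have $F=PR$, where $R$ is a rational function with simple poles at the nodes and no other poles except possibly $z_0$. Near $E$,
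$$
|R(z)|\le C/\dist(z,\pd E),
$$
with $C$ independent of $n$.
\end{lemma}

\begin{proof}
In case (a) apply \eqref{orth} to $f(t)=\frac{P(z)-P(t)}{z-t}$. In case (b) write $P=(z-z_0)^mp$ and take $f(t)=(t-z_0)^{m+1}\frac{p(z)-p(t)}{z-t}$. We get, respectively,
$$
R(z)=\int\frac{\overline{P(t)}}{z-t}\,d\mu_n(t),\qquad
R(z)=\int\left(\frac{t-z_0}{z-z_0}\right)^{m+1}\frac{\overline{P(t)}}{z-t}\,d\mu_n(t).
$$
\end{proof}

We always assume that $\mu_n\to\mu_\infty$ weakly, and define $U_\infty$, $F_\infty$ accordingly. Then $F\to F_\infty$ locally uniformly off $\pd E\cup\{z_0\}$. The logarithmic singularity at $z_0$ shows that $U_\infty$ is not constant in $\cD$.

\subsection{Nodes on an analytic arc}
Let $\G\subset\pd E$ be an open analytic arc with the interior of $E$ on one side and $\cD$ on the other. Let $\sigma$ be the anticonformal reflection in $\G$. Near $\G$ define
$$
P^*=\overline{P\circ\sigma},\qquad H=1-PP^*.
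$$
On $\G$ we have $H=1-|P|^2\ge0$. So every node on $\G$ is a zero of $H$ of order at least two.

The next lemma is of the same nature as the theorems on extreme points in \cite{BST}.

\begin{lemma}\label{ldens}
Let $\tau$ be a weak limit of the counting measures of the nodes, divided by $n$. Then $\tau\ge\omega$ on $\G$. If $v$ is an exponent of $H$, then
$$
\eta=v-g-g\circ\sigma
$$
is subharmonic near $\G$, and $\eta\circ\sigma=\eta$.
\end{lemma}

\begin{proof}
Let $Q$ be the monic polynomial with simple zeros at the nodes. Let $s_1,s_2$ be exponents of $Q$ and $QR$ in $\bbC\setminus\{z_0\}$, and put $f=s_1-s_2-g$. In $\cD$ we have $R=F/P$ and $F\to F_\infty\not\equiv0$, so $f=0$ there by Lemma \ref{lu}. In the interior of $E$ we have $f\ge0$ by Lemma \ref{lF}. Also $\Delta f\le2\pi(\tau-\omega)$.

Take a local conformal coordinate $x+iy$ in which $E$ is $\{y\ge0\}$. Let $\psi=\phi(x)\chi(y/\e)$, where $\phi,\chi\ge0$ are smooth with compact support, $\chi(0)=1$, and $\chi$ is convex on $[0,\infty)$. Then $\Delta\psi\ge-C$ for $y>0$, uniformly in $\e$. Therefore
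$$
2\pi\int_\G\phi\,d(\tau-\omega)\ge\int f\Delta\psi\,dx\,dy\ge-C\int_{\operatorname{supp}\psi}f\,dx\,dy\to0,\qquad\e\to0.
$$
This proves $\tau\ge\omega$ on $\G$.

If $v\not\equiv-\infty$, its Riesz measure is at least $2\tau\ge2\omega$ on $\G$, by (E2). The function $g+g\circ\sigma$ is continuous near $\G$ and has Riesz measure $2\omega$. So $\eta$ is subharmonic. The symmetry follows from $H^*=H$.
\end{proof}

\subsection{Harmonic functions near a corner}
We place the corner at $0$, so that its sides $\G_1,\G_2$ are tangent to the rays $\arg z=0$ and $\arg z=\theta$, with $\Omega$ between them. The sides are taken short and without endpoints. The reflections $\sigma_1,\sigma_2$ are defined in a full neighbourhood of $0$. We write $P_j^*$, $H_j$, $v_j$, $\eta_j$ for the objects associated with $\G_j$, and put $g_j=g\circ\sigma_j$.

For $f_0$ homogeneous of degree $d$, the notation $f\sim f_0$ will mean that $f=f_0+o(|z|^d)$ and $\nabla f=\nabla f_0+o(|z|^{d-1})$ as $z\to0$.

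We use Warschawski's theorem \cite[Theorem 3.9]{Po} in the following form. Let $\Psi$ map a curvilinear sector with analytic sides and opening $\alpha\in(0,2\pi]$ conformally onto an upper half-disc, $\Psi(0)=0$. Then $\Psi\sim cz^{\pi/\alpha}$ with $c\ne0$, uniformly up to the sides.

Let $0<\theta\le\pi$, and let $\Psi$ be such a map for the part of $\cD$ near $0$. Since $g$ is positive there and vanishes on the sides, the reflection principle in the $\Psi$-plane gives
\begin{equation}\label{gas}
g\sim c|z|^\rho\sin\rho(\arg z-\theta)\quad\text{in }\overline\cD,\qquad \rho=\frac{\pi}{2\pi-\theta},\quad c>0.
\end{equation}

All our contradictions will come from the following simple fact.

\begin{lemma}\label{lsec}
Let $s\le0$, $s\not\equiv0$, be subharmonic in a circular sector with vertex $0$ and opening greater than $\pi/d$. Then $s(z)/|z|^d\to-\infty$ as $z\to0$, uniformly in each strictly smaller angle.
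\end{lemma}

\begin{proof}
After a rotation, choose $p<d$ and $r$ such that the set $|\arg z|\le\pi/(2p)$, $0<|z|\le r$, lies in the sector and contains the smaller angle strictly inside. On its circular side $s\le-c<0$. By the maximum principle $s\le-c\Re(z/r)^p$ in the whole set.
\end{proof}

\section{Asymptotics: reentrant and flat corners}\label{s3}

By Lemma \ref{lu}, to prove \eqref{main} we have to exclude the following possibility, which is \textit{assumed from now on}:
\begin{equation}\label{ass}
\text{an exponent $u$ of $P_n$ is negative in }\Omega.
\end{equation}

At the points of $\Omega$ which $\sigma_j$ sends to $\cD$ we have $v_j\le\max(0,u+g_j)$, that is,
\begin{equation}\label{etaneg}
\eta_j\le\max(-g_j,u)<0.
\end{equation}
By Lemma \ref{ldens} and the maximum principle, $v_j=\eta_j<0$ on $\G_j$ as well. Thus $PP_j^*\to1$ in a neighbourhood of $\G_j$, and by (E3)
\begin{equation}\label{nearside}
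P\approx e^{nu}\quad\text{near }\G_j,\qquad u=-g_j\ \text{ on the inner side of }\G_j.
\end{equation}

\begin{proposition}\label{pflat}
Assumption \eqref{ass} is impossible for $\theta\ge\pi$.
\end{proposition}

\begin{proof}
The case $\theta>\pi$ is essentially contained in \cite{SS}. Here $g$ vanishes on a half-disc centred at $0$, so $u\le g\le C|z|$. By Lemma \ref{lsec} with $d=1$, the means of $u$ over small circles about $0$ are negative. This contradicts $u(0)=0$.

Let $\theta=\pi$. Near $0$, the function $\eta_1$ is negative and subharmonic for $|\arg z|<2\pi/3$. By Lemma \ref{lsec} and \eqref{gas}, $v_1=\eta_1+O(|z|)$ is negative for $|\arg z|\le3\pi/5$ and small $z\ne0$. So $PP_1^*\to1$, and $u$ is harmonic there. The same argument for $\G_2$ shows that $u$ is harmonic in a punctured neighbourhood of $0$. Since $u(0)$ is finite, $u$ is harmonic at $0$ too.

Near $0$ the zero set of $u$ is the simple arc $\pd E$. Hence $\nabla u(0)\ne0$, and $\pd E$ is analytic at $0$, contrary to the definition of a corner.
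\end{proof}

\section{Convex corners: the Pell equation}\label{s4}

Let $0<\theta<\pi$. Near the vertex, $\sigma_j$ maps $\overline\Omega\setminus\overline{\G_j}$ into $\cD$.

\subsection{The limit of the dual measure}

\begin{lemma}\label{lU}
After subtraction of a constant, $U_\infty=0$ in $\Omega$, and
\begin{equation}\label{Uas}
U_\infty\sim c|z|^{q\rho}\sin q\rho(\arg z-\theta)\quad\text{in }\overline\cD
\end{equation}
with $c>0$ and an odd integer $q\ge1$. In the part of $\cD$ near the vertex, $P\approx e^{ng}$.
\end{lemma}

\begin{proof}
By \eqref{ass} and Lemma \ref{lF}, $F_\infty=0$ in $\Omega$, so we may assume that $U_\infty=0$ there. A domain is non-thin at its boundary points, hence $U_\infty=0$ on $\pd\Omega$. By the continuity principle, $U_\infty$ is continuous near the vertex. For these two facts see \cite[Theorems 3.8.3 and 3.1.3]{Ra}.

By reflection, $U_\infty=\Im\Upsilon(\Psi)$ in $\cD$, where $\Upsilon$ is holomorphic at $0$, real on the real axis and non-constant. As $U_\infty$ is subharmonic across both sides, $\Upsilon'\ge0$ on both real half-axes. So $\Upsilon(t)-\Upsilon(0)$ begins with an odd power and a positive coefficient, which gives \eqref{Uas}.

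In particular, $F_\infty\ne0$ in $\cD$ near the vertex. Since $F=PR$, (E3) applies to $P$ there.
\end{proof}

\subsection{A two-term formula}
Let $w=x+iy$ map the part of $\Omega$ near $0$ conformally onto an upper half-disc, so that $\G_1$ and $\G_2$ go to the positive and the negative radius. We use $w$ as a coordinate. By $S$ we denote a small half-disc $\{|w|<r,\ y>0\}$, whose radius will be decreased finitely many times.

Put $\lambda=\theta/(2\pi-\theta)\in(0,1)$ and $L=g_1+g_2$. By \eqref{gas},
\begin{equation}\label{gj}
g_1\sim c|w|^\lambda\sin(\lambda\arg w),\qquad g_2\sim c|w|^\lambda\sin\lambda(\pi-\arg w),
\end{equation}
with the same $c>0$, and $g_j=0$ on $\G_j$. Consequently
\begin{equation}\label{Lprop}
L\asymp|w|^\lambda,\qquad g_j\ge c'|w|^{\lambda-1}y,\qquad
\pd_yL\asymp|x|^{\lambda-1}\ \text{ for } y=0.
\end{equation}

By Lemma \ref{lU} we can define in $S$
$$
X_j=1/P_j^*\approx e^{-ng_j},\qquad Y=P-X_1-X_2.
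$$
The next lemma says that $Y$ is much smaller than both $X_1$ and $X_2$.

\begin{lemma}\label{lY}
Let $\kappa$ be an exponent of $Y$. Then $\kappa\le-L+Cy$ near the vertex.
\end{lemma}

\begin{proof}
Since $Y+X_2=P-X_1=-H_1X_1$ has exponent $\eta_1$, we have in $S$
\begin{equation}\label{twomax}
\kappa\le\max(\eta_1,-g_2),\qquad\eta_1\le\max(\kappa,-g_2).
\end{equation}
The same holds with the indices interchanged. Define $\kappa=\max(\eta_j,-L)$ on $\G_j$ and $\kappa(0)=0$. By \eqref{etaneg} and \eqref{twomax}, $\kappa$ is upper semicontinuous on $\bar S$ and negative on $\bar S\setminus\{0\}$.

\textit{A comparison principle.} Let $D\subset\bar S$ be a closed half-disc with real diameter. Let $h$ be continuous on $D$ and harmonic inside. Suppose that $h\le L$ on the diameter, and that at its points other than $0$ the function $h$ is smooth with $\pd_yh>0$. We claim that if $\kappa+h\le0$ on the semicircle, then $\kappa+h\le0$ in $D$.

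Otherwise $\kappa+h$ attains a positive maximum $K$ at an inner point $x\ne0$ of the diameter, say on $\G_1$. Then $\kappa(x)>-L(x)$, so $\kappa(x)=\eta_1(x)$. Since $h(x)-g_2(x)\le0$, \eqref{twomax} shows that $\eta_1+h\le K$ near $x$. Extend both functions evenly in $y$. Then $\eta_1$ is subharmonic by Lemma \ref{ldens}, and $h$ is subharmonic with positive Riesz density on the axis. Their sum cannot have a local maximum at $x$. The claim follows.

\textit{Iteration.} Taking $D=\bar S$ and $h=tL$ with a small $t\in(0,1)$, we get
\begin{equation}\label{tL}
\kappa\le-tL\quad\text{near the vertex}.
\end{equation}
We now increase $t$. For a small real $x_0\ne0$, let $D$ be the half-disc of radius $|x_0|/2$ about $x_0$, and
$$
B(w)=c_1|x_0|^{\lambda-2}\left(|x_0|\,y+\Re(w-x_0)^2\right).
$$
This function is harmonic, and $B\ge c_1|x_0|^{\lambda-2}|w-x_0|^2$ in $D$. By \eqref{Lprop} there are $c_1,c_2>0$, independent of $x_0$ and $t$, such that $\pd_yB<\pd_yL$ on the diameter and $B\ge c_2L$ on the semicircle.

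Put $t'=\min(1,(1+c_2)t)$. By \eqref{tL} the comparison principle applies to $h=t'L-tB$, and gives $\kappa(x_0)\le-t'L(x_0)$. Thus the subharmonic function $\kappa+t'L$ is bounded above in a small half-disc about $0$, and is non-positive on its diameter. Hence
$$
\kappa\le-t'L+Cy\quad\text{near the vertex}.
$$
If $t'=1$, we are done. Otherwise \eqref{tL} holds with $(1+c_2/2)t$ in place of $t$, because $y=o(L)$. After finitely many steps $t'=1$.
\end{proof}

\subsection{Double zeros}
Lemma \ref{lY} will show that along a side $1-|P|^2$ is proportional to $A-\cos\z$, where $A$ oscillates more slowly than $\cos(\z/2)$. In this situation the dual measure forces $A$ to touch the cosine in \textit{every} period. The proof compares two quadrature formulas, as is customary in one-sided approximation.

\begin{lemma}\label{lcos}
Let $\frac12<\beta<1$. Suppose that for a sequence $T\to\infty$ we are given functions $A$, $F$ in the disc $|\z|<T$ with the following properties, all estimates being uniform.
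\begin{itemize}
\item[(a)] $A$ is holomorphic, $A(\z)\ge\cos\z$ for real $\z$, and $|A(\z)|\le e^{(1-\beta)|\Im\z|+o(T)}$.
\item[(b)] $F$ is meromorphic, and $|F(\z)|\le e^{-\beta\Im\z+o(T)}/\Im\z$ for $\Im\z>0$. Its poles $\z_k$ are real and simple, with residues $m_k>0$, $\sum m_k\le1$, and $A(\z_k)=\cos\z_k$.
\item[(c)] The holomorphic function $W(\z)=\frac1{2\pi i}\bigl(F(\z)-\overline{F(\bar\z)}\bigr)$ is positive for real $\z$, and $\log|W|=o(T)$.
\end{itemize}
Then for large $T$ the function $A(\z)-\cos\z$ vanishes at exactly one point of the rectangle
$$
\Pi=\{|\Re\z|\le\pi,\ |\Im\z|\le T/8\}.
$$
This zero is double and is one of the points $\z_k$.
\end{lemma}

\begin{proof}
Let $\e=\beta-\frac12$ and
$$
\cR=\{|\Re\z|\le T/2,\ |\Im\z|\le T/4\},\qquad \chi(\z)=(1-4\z^2/T^2)\,e^{-\e\z^2/T}.
$$
The weight $\chi$ is non-negative on $[-T/2,T/2]$ and vanishes at the endpoints. Inspection of the horizontal and vertical sides gives
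\begin{equation}\label{chi}
|\chi(\z)|\,\frac{e^{-\e|\Im\z|}}{|\Im\z|}\le Ce^{-3\e T/16},\qquad\z\in\pd\cR.
\end{equation}
Below, sums are over points of $\cR$, and $c$ denotes positive constants depending only on $\beta$.

The function $F_0(\z)=ie^{i\z}/(e^{i\z}-1)$ has residue $1$ at each point $2\pi l$, and $F_0(\z)-\overline{F_0(\bar\z)}=i$. So $F-2\pi WF_0$ is real on the real axis. It is bounded by $e^{-\beta|\Im\z|+o(T)}/|\Im\z|$ in the upper half-disc, and hence in the lower one. Multiply it by $\psi\chi$, where $\psi$ is holomorphic and $|\psi|\le e^{|\Im\z|/2+o(T)}$, and integrate over $\pd\cR$. By \eqref{chi},
\begin{equation}\label{quad}
\sum_km_k(\psi\chi)(\z_k)=2\pi\sum_l(W\psi\chi)(2\pi l)+O(e^{-cT}).
\end{equation}

Take $\psi=A-1$. All terms on the left are non-positive, and all terms on the right are non-negative. Therefore
\begin{equation}\label{small}
\sum_km_k\sin^2(\z_k/2)\,\chi(\z_k)=O(e^{-cT}),\qquad
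\sum_l|A(2\pi l)-1|\,\chi(2\pi l)=O(e^{-cT}).
\end{equation}

Next take $\psi=\frac2\z\sin\frac\z2$. The main term on the right of \eqref{quad} is $2\pi W(0)=e^{o(T)}$. If no $\z_k$ belonged to $(-\pi,\pi)$, the left side would be $O(e^{-cT})$, by \eqref{small} and the Cauchy--Schwarz inequality. So some $\z_k$ lies in $(-\pi,\pi)$. By (a) and (b) it is a zero of $A-\cos\z$ of order at least two.

Finally, apply the Cauchy formula in $\cR$ to $(A-1)\chi/\sin(\z/2)$. This function is $O(e^{-cT})$ on $\pd\cR$ by (a) and \eqref{chi}. The sum of the moduli of its residues is $O(e^{-cT})$ by \eqref{small}. Hence it is $O(e^{-cT})$ on $\pd\Pi$. There $|\chi|\ge\frac12$ and $|\sin(\z/2)|\ge1$, so
$$
|A-1|<2|\sin(\z/2)|^2=|1-\cos\z|,\qquad\z\in\pd\Pi.
$$
By Rouch\'e's theorem, $A-\cos\z$ has exactly two zeros in $\Pi$, counted with multiplicity.
\end{proof}

We say that a set has \textit{direction} $\phi$ if $\arg z\to\phi$ (mod $2\pi$) as $z\to0$ along this set. By \eqref{gj}, the \textit{skeleton}
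$$
\cS=\{z\in S:\ g_1(z)=g_2(z)\}
$$
has area zero and direction $\theta/2$ in the $z$-plane.

\begin{proposition}\label{pPell}
There is a punctured disc $\cN=\{0<|z|<r_0\}$ in which the following holds.
\begin{itemize}
\item[(i)] The zeros of $P_n$ can accumulate only on $\cS$, and $H_1H_2\to1$ locally uniformly in $\cN\cap\Omega$.
\item[(ii)] $H_j\approx e^{nv_j}$ in $\cN\setminus\G_j$, with $v_j\ne0$ almost everywhere. If $d_j(z)\in[0,\pi]$ is the angle between $z$ and the direction of $\G_j$, then
\begin{equation}\label{vas}
v_j(z)=c|z|^\rho\bigl(\sin\rho(d_j(z)-\theta/2)+o(1)\bigr),\qquad z\to0,\quad c>0.
\end{equation}
\item[(iii)] On each compact subset of $\cN$, for large $n$, the zeros of $H_j$ are exactly the nodes on $\G_j$, and all of them are double.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lY} and \eqref{Lprop} we may assume that $\kappa<\min(-g_1,-g_2)$ in $S$. Then $Y/X_j\to0$ locally uniformly. We have
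\begin{equation}\label{HXY}
P=X_1+X_2+Y,\qquad H_1=-\frac{X_2}{X_1}\Bigl(1+\frac Y{X_2}\Bigr),\qquad H_2=-\frac{X_1}{X_2}\Bigl(1+\frac Y{X_1}\Bigr).
\end{equation}
Together with \eqref{nearside} and Lemma \ref{lU}, this proves (i).

It suffices to prove (ii) and (iii) for $j=1$. By \eqref{HXY}, $H_1\approx e^{n(g_1-g_2)}$ in $S$, and the reflected relation holds in $\sigma_1(S)$. For any other $z\in\cN\setminus\G_1$, both $z$ and $\sigma_1(z)$ lie in $\overline\cD$, and at least one of them lies in $\cD$. Near such a point $PP_1^*\approx e^{n(u+u\circ\sigma_1)}$ with a positive exponent. So the same holds for $H_1$, and $v_1(z)=g(z)+g_1(z)$.

In both regions \eqref{gas} gives for $v_1$ the angular factor
$$
\sin\rho d_1+\sin\rho(d_1-\theta)=2\cos(\rho\theta/2)\sin\rho(d_1-\theta/2).
$$
Since $\rho\theta<\pi$, we get (ii).

For (iii) it remains to examine a neighbourhood of a point $w=x_0>0$ of $\G_1$. We extend $w$ across $\G_1$, so that $\sigma_1$ becomes complex conjugation. Put $a=\pd_yg_1(x_0)$, taken from above, and $b=-\pd_yg_2(x_0)$. By \eqref{gj}, $a\to\infty$ and $b/a\to\cos\pi\lambda\in(-1,1)$ as $x_0\to0$. So for every small $x_0$ there is $\beta\in(\frac12,1)$ with
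\begin{equation}\label{ab}
0<\beta(a+b)<a-C,
\end{equation}
where $C$ is the constant of Lemma \ref{lY}.

By \eqref{nearside} and Lemma \ref{lU}, $X_2/X_1$ is holomorphic and zero-free in a fixed disc about $x_0$. Write it as $\varrho e^{-i\varphi}$, where $\varrho,\varphi$ are holomorphic, and on the real axis $\varrho$ is positive and $\varphi$ is real. The functions $\frac1n\Im\varphi$ converge locally uniformly to the part of the exponent of $X_2/X_1$ which is odd in $y$. Call it $h$; then $\pd_yh(x_0)=a+b$. We shrink the disc so that $\varphi$ is univalent in it for large $n$, and so that, by \eqref{ab},
\begin{equation}\label{hbeta}
0<\beta h\le g_1-Cy\qquad\text{for }y>0.
\end{equation}
The image of the disc contains the disc of radius $2T$ about $\varphi(x_0)$, where $T=\delta n$ with a fixed $\delta>0$.

Define a holomorphic function $A$ by $H_1=2\varrho\,(A-\cos\varphi)$. We check the hypotheses of Lemma \ref{lcos} in the coordinate $\z=\varphi$, transforming $F\,dz$ as a differential.

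(a) On the real axis $A\ge\cos\varphi$, with equality at the nodes. For $y>0$, \eqref{HXY} gives
$$
2A=e^{i\varphi}-\frac Y{X_2}\,e^{-i\varphi}.
$$
By Lemma \ref{lY} and \eqref{hbeta}, the exponent of $Y/X_2$ is at most $-\beta h$. So the exponent of $A$ is at most $(1-\beta)|h|$ for $y>0$. By symmetry and subharmonicity this holds in the whole disc, and (E1) gives the required bound.

(b) The residues of $F$ are the masses of $\mu_n$. For $y>0$, Lemma \ref{lF}, \eqref{nearside} and \eqref{hbeta} give $|F|\le e^{-n\beta h+o(n)}/y$.

(c) Consider $W$ first in the coordinate $w$. It is holomorphic and $O(1/|y|)$ uniformly in $n$. The mean value inequality for $|W|^{1/2}$ shows that it is locally uniformly bounded. For $y<0$ it converges to $F_\infty/2\pi i$, so it converges locally uniformly in the whole disc. On the axis the limit equals $-\frac1{2\pi}\pd_yU_\infty$, taken from below, which is positive by \eqref{Uas}. The passage to $\z$ divides $W$ by $\varphi'$, which is of order $n$ and positive on the axis. So (c) holds if the disc is small enough.

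Now apply Lemma \ref{lcos} with the origin moved to each point $2\pi l$ such that $|2\pi l-\varphi(x_0)|<T$. The hypotheses hold uniformly in $l$. The corresponding rectangles cover the image of a fixed neighbourhood of $x_0$, and (iii) follows.
\end{proof}

\section{To go around the vertex}\label{s5}

\begin{proposition}\label{pconv}
Assumption \eqref{ass} is impossible for $0<\theta<\pi$.
\end{proposition}

\begin{proof}
Let $M\ge2$ be the largest integer with $M\theta<2\pi$. We call $\theta$ \textit{resonant} if $(M+1)\theta=2\pi$.

\textit{Step 1: reflected copies.} Put $\iota_0=\mathrm{id}$. For $1\le k\le M+1$ define, near $0$,
$$
\iota_k=\sigma_j\circ\iota_{k-1},\qquad\gamma_k=\iota_{k-1}^{-1}(\G_j),\qquad
j=\begin{cases}2,&k\text{ odd},\\1,&k\text{ even}.\end{cases}
$$
The arc $\gamma_k$ has direction $k\theta$, and $\iota_k=\iota_{k-1}$ on it. The map $\iota_k$ sends the sector between $\gamma_k$ and $\gamma_{k+1}$ onto the corner of $\Omega$.

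The $k$-th \textit{copy} of a holomorphic function $f$ is $f\circ\iota_k$ for even $k$ and $\overline{f\circ\iota_k}$ for odd $k$. Let $p_k$ be the $k$-th copy of $P$, and let $f_k=2\pd(U_n\circ\iota_k)$. The functions $1-p_{k-1}p_k$ and $1-p_kp_{k+1}$ are the $k$-th copies of $H_1$ and $H_2$, in some order. By Lemma \ref{lF} and Proposition \ref{pPell}, in each small closed annulus about $0$ and for large $n$:
\begin{itemize}
\item[--] the zeros of $p_k$ lie arbitrarily close to the set $\iota_k^{-1}(\cS)$, which has direction $(k+\frac12)\theta$, and $f_k$ vanishes at them with at least the same multiplicity;
\item[--] the poles of $f_k$ are simple and lie on $\gamma_k\cup\gamma_{k+1}$;
\item[--] on $\gamma_k$ the functions $f_{k-1}$ and $f_k$ have the same poles and the same residues;
\item[--] these common poles are exactly the zeros of $1-p_{k-1}p_k$, and these zeros are double.
\end{itemize}

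Put $\phi_*=2\pi$ in the resonant case, and $\phi_*=(M+\frac12)\theta$ otherwise. In both cases
$$
\pi/\rho=2\pi-\theta<\phi_*-\theta/2<2\pi.
$$
Choosing first $\e$ and then $r$ sufficiently small, consider the sector
$$
\cV=\{\theta/2+\e<\arg z<\phi_*-\e,\ 0<|z|<r\},
$$
whose opening exceeds $\pi/\rho$. Let $\cV_0$ be its part where $\arg z<\theta/2+2\e$.

\textit{Step 2: a holomorphic function.} Fix $r'\in(0,r)$. We work in the simply connected domain $\cV'=\cV\cap\{|z|>r'\}$, with $n$ large. There are holomorphic functions $\Xi_k$ such that
\begin{equation}\label{pell}
p_{k-1}p_k+\Xi_k^2=1,\qquad k=1,\dots,M.
\end{equation}
For $1\le k<M$, Proposition \ref{pPell}(i) shows that $(\Xi_k\Xi_{k+1})^2\to1$ uniformly on the connected set
$$
\cV'\cap\{|\arg z-(k+\tfrac12)\theta|\le\e\},
$$
which contains all zeros of $p_k$ in $\cV'$. We choose the signs successively so that $\Xi_k\Xi_{k+1}\to-1$ there. At a zero of $p_k$ both factors equal $\pm1$ by \eqref{pell}. Hence
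\begin{equation}\label{signs}
\Xi_{k+1}=-\Xi_k\quad\text{at every zero of }p_k,\qquad1\le k<M.
\end{equation}
Define
$$
\Lambda_k=\prod_{l=1}^k\frac{1+\Xi_l}{1-\Xi_l},\qquad\text{so that}\qquad
\Lambda_k^{\pm1}=\prod_{l=1}^k\frac{(1\pm\Xi_l)^2}{p_{l-1}p_l}.
$$

The function $p_0$ has no zeros in $\cV'$, and no two of $p_1,\dots,p_M$ have a common zero. Let $z$ be a zero of $p_l$ of order $d$, where $1\le l<k$. At $z$ the $l$-th factor of $\Lambda_k$ has order $-d\,\Xi_l(z)$, and the next one has order $-d\,\Xi_{l+1}(z)$. By \eqref{signs} they cancel. Thus $\Lambda_k^{\pm1}$ can have poles only at the zeros of $p_k$, of at most the same order.

We set
$$
\Sigma_n=\begin{cases}
\Lambda_M-\Lambda_M^{-1},&\theta\text{ not resonant},\\[4pt]
\sum_{k=1}^M(-1)^kf_k\,(\Lambda_k-\Lambda_k^{-1}),&\theta\text{ resonant}.
\end{cases}
$$
This function is holomorphic in $\cV'$. In the first case this is because $p_M$ has no zeros there.

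In the second case the poles of $\Lambda_k^{\pm1}$ are cancelled by the zeros of $f_k$. At a pole of $f_k$ on $\gamma_k$ we have $\Xi_k=0$. For $k=1$ this gives $\Lambda_1-\Lambda_1^{-1}=0$. For $2\le k\le M$ it gives $\Lambda_k=\Lambda_{k-1}$, so the residues of the two adjacent terms cancel. The arc $\gamma_{M+1}$ does not meet $\cV$.

The only freedom in the construction is a simultaneous change of sign of all $\Xi_k$, which changes the sign of $\Sigma_n$. So $|\Sigma_n|$ does not depend on $r'$, and it is defined on each compact subset of $\cV$ for large $n$.

\textit{Step 3: the upper bound.} By Proposition \ref{pPell}(ii), at almost every point each $\Xi_k$ tends to $0$ or to $\infty$, so $|\Lambda_k|\to1$. The $f_k$ stay bounded at every point off the arcs. Hence $\frac1n\log^+|\Sigma_n|\to0$ almost everywhere. Moreover,
$$
\frac1n\log^+|\Sigma_n(z)|\le C+\frac2n\sum_{k=0}^M\bigl|\log|p_k(z)|\bigr|+\frac1n\sum_{k=1}^{M+1}\log^+\frac1{\dist(z,\gamma_k)},
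$$
and the right side converges in $L^1_{\rm loc}$. So the left side tends to zero in $L^1_{\rm loc}(\cV)$, and, being subharmonic, locally uniformly. Thus $\Sigma_n$ has an exponent $s\le0$ in $\cV$.

\textit{Step 4: the exponent in $\cV_0$.} Here $\Xi_1^2=H_2$. By \eqref{vas},
$$
-C\e|z|^\rho\le v_2(z)<0\quad\text{in }\cV_0,
$$
with $C$ independent of $\e$. For $2\le k\le M$ the angle between the directions $\theta/2$ and $k\theta$ is greater than $\theta/2$, because $k\theta<2\pi$. So in $\cV_0$ the exponent of $\Xi_k^2$ is at least $c|z|^\rho$, with $c>0$ independent of $\e$. For small $\e$ we conclude that $\Xi_1\to0$ and $\Xi_1\Xi_k\to\infty$ for $k\ge2$, locally uniformly in $\cV_0$. Consequently
$$
\Lambda_k-\Lambda_k^{-1}=(-1)^{k-1}\,4\,\Xi_1\,(1+o(1)),\qquad k=1,\dots,M.
$$
In the non-resonant case this gives
\begin{equation}\label{sv}
s=v_2/2\quad\text{in }\cV_0.
\end{equation}

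In the resonant case the signs cancel, and
$$
\frac{\Sigma_n}{\Xi_1}\to-4\sum_{k=1}^M2\pd(U_\infty\circ\iota_k).
$$
Let us check that this limit does not vanish. Write $z=|z|e^{i\phi}\in\cV_0$ with $0<\phi<\theta$. Then $\iota_k(z)\in\cD$ for $1\le k\le M$. Since $q$ is odd, the main term in \eqref{Uas} is symmetric with respect to the bisector of the corner. Therefore, for both parities of $k$,
$$
2z\,\pd(U_\infty\circ\iota_k)=-icq\rho\,|z|^{q\rho}\left(e^{iq\rho(\phi+2\pi-(k+1)\theta)}+o(1)\right),\qquad z\to0.
$$
Now $\rho\theta=\pi/M$. So $\xi=e^{-iq\rho\theta}$ satisfies $\xi^M=-1$, and
$$
\sum_{k=1}^M\xi^k=\frac{2\xi}{1-\xi}\ne0.
$$
For small $r$ we get \eqref{sv} again.

Thus $s$ is a non-positive subharmonic function in a sector of opening greater than $\pi/\rho$, and $-C|z|^\rho\le s<0$ in $\cV_0$. This contradicts Lemma \ref{lsec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
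By Lemma \ref{lu} and Propositions \ref{pflat} and \ref{pconv}, every exponent of $P_n$ vanishes in $\Omega$. This is \eqref{main}. The statements on discs follow from it, from $|P_n|\le1$ on $E$, and from (E2). If all components have corners, then $g$ is the only exponent of $P_n$, and $\nu_n\to\frac1{2\pi}\Delta g=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For an analytic curve the zeros stay away from $\pd E=\operatorname{supp}\omega$ by \cite{ST}. Otherwise the curve has a corner. Then Theorem \ref{th1} gives $\nu_n\to\omega$, and $g$ is the only exponent of $P_n$.

Let $\G$ be one of the analytic arcs forming $\pd E$, without its endpoints. The function $H=1-PP^*$ is holomorphic in a fixed neighbourhood of $\overline\G$. Any exponent $v$ of $H$ equals $g+g\circ\sigma$ wherever this sum is positive, and hence in a neighbourhood of $\G$. At the endpoints $v\ge0$ by semicontinuity, so its Riesz measure has no atoms there. Thus the Riesz measure of $v$ on $\overline\G$ is $2\omega$.

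Each point of $\G$ where $|P_n|=1$ is a zero of $H$ of order at least two. By (E2) the counting measures of these points, divided by $n$, are bounded, and their limit points are at most $\omega$ on $\overline\G$. These points include the nodes on $\G$, so Lemma \ref{ldens} gives the opposite inequality. It remains to sum over the arcs.
\end{proof}

\begin{thebibliography}{20}

\bibitem{BEH} W.~Bergweiler, A.~Eremenko, and A.~Hinkkanen, \emph{Entire functions with two radially distributed values}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 93--108.

\bibitem{BSS} H.-P. Blatt, E.~B. Saff, and M.~Simkani, \emph{Jentzsch--Szeg\H{o} type theorems for the zeros of best approximants}, J. London Math. Soc. (2) \textbf{38} (1988), 307--316.

\bibitem{BST} H.-P. Blatt, E.~B. Saff, and V.~Totik, \emph{The distribution of extreme points in best complex polynomial approximation}, Constr. Approx. \textbf{5} (1989), 357--370.

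\bibitem{BERW} B.~Buchecker, B.~Eichinger, O.~Rubin, and A.~Wennman, \emph{Chebyshev polynomials on a Jordan arc}, arXiv:2608.13445.

\bibitem{BEZ} B.~Buchecker, B.~Eichinger, and M.~Zinchenko, \emph{Asymptotics of $L^r$ extremal polynomials for $0<r\le\infty$ on $C^{1+}$ Jordan regions}, arXiv:2502.17616.

\bibitem{CSZ} J.~S. Christiansen, B.~Simon, and M.~Zinchenko, \emph{Asymptotics of Chebyshev polynomials, IV. Comments on the complex case}, J. Anal. Math. \textbf{141} (2020), 207--223.

\bibitem{DT} P.~Dorey and R.~Tateo, \emph{Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations}, J. Phys. A \textbf{32} (1999), L419--L425.

\bibitem{EY} B.~Eichinger and P.~Yuditskii, \emph{Ahlfors problem for polynomials}, Sb. Math. \textbf{209} (2018), 320--351.

\bibitem{Fa} G.~Faber, \emph{\"Uber Tschebyscheffsche Polynome}, J. Reine Angew. Math. \textbf{150} (1920), 79--106.

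\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{KS} A.~B.~J. Kuijlaars and E.~B. Saff, \emph{Asymptotic distribution of the zeros of Faber polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 437--447.

\bibitem{MS} V.~Maymeskul and E.~B. Saff, \emph{Zeros of polynomials orthogonal over regular $N$-gons}, J. Approx. Theory \textbf{122} (2003), 129--140.

\bibitem{MRW} E.~Mi\~na-D\'{\i}az, O.~Rubin, and A.~Wennman, \emph{Norms of Chebyshev and Faber polynomials on curves with corners and cusps}, preprint, 2025.

\bibitem{Po} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem{Ra} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{RS} T.~J. Rivlin and H.~S. Shapiro, \emph{A unified approach to certain problems of approximation and minimization}, J. Soc. Indust. Appl. Math. \textbf{9} (1961), 670--699.

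\bibitem{Ru} O.~Rubin, \emph{Computing Chebyshev polynomials using the complex Remez algorithm}, preprint, 2024.

\bibitem{SS} E.~B. Saff and N.~Stylianopoulos, \emph{On the zeros of asymptotically extremal polynomial sequences in the plane}, J. Approx. Theory \textbf{191} (2015), 118--127.

\bibitem{ST} E.~B. Saff and V.~Totik, \emph{Zeros of Chebyshev polynomials associated with a compact set in the plane}, SIAM J. Math. Anal. \textbf{21} (1990), 799--802.

\bibitem{Wi} H.~Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

\end{thebibliography}

\end{document}
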